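\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{1\{#1\}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Opt}{\mathcal{F}_\epsilon}
\newcommand{\Msf}{M^*_{\mathrm{sf}}}

\begin{document}
\title{The Dispersion of Common-Message Broadcasting\\ with Stop Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order term of the maximum coding rate of variable-length stop-feedback codes that carry a common message over a $K$-user discrete memoryless broadcast channel. Trillingsgaard, Yang, Durisi, and Popovski (2015, 2018) showed that a square-root penalty can occur, and gave bounds on it that meet in special cases. We show that its coefficient is the value of a deterministic control problem. The outputs may be arbitrarily correlated, and the capacity-achieving input distribution need not be unique or have full support. Only certain degenerate channels, in which some decoder has two identical transition rows, are left out. For two users with conditionally independent outputs there is no exception. In the setting of the 2015 paper, we also reduce the remainder of the expansion to logarithmic order.
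\end{abstract}

\section{Introduction}
An encoder sends one message to $K$ decoders over a discrete memoryless broadcast channel with marginals $W_1,\dots,W_K$. The capacity of this channel is
\begin{equation}\label{eq:C}
C=\max_P\min_k I(P,W_k).
\end{equation}
In a variable-length stop-feedback (VLSF) code, each decoder returns a single stop signal, and the transmission ends with the last of these signals. Let $\Msf(l,\epsilon)$ be the largest number of messages that such a code can carry with average length $l$ and error probability $\epsilon$. For $K=1$, Polyanskiy, Poor, and Verd\'u \cite{PPV} proved that $\log\Msf(l,\epsilon)=Cl/(1-\epsilon)+O(\log l)$, so there is no term of order $\sqrt l$.

Trillingsgaard, Yang, Durisi, and Popovski \cite{T15} discovered that a second decoder can bring this term back. They considered two conditionally independent channels of equal capacity that share a unique optimal input distribution, and bounded the coefficient of $\sqrt l$ from both sides. In \cite{T18}, which is the closest work to ours, they treated $K$ conditionally independent channels with positive information variances for which \eqref{eq:C} has a unique maximizer, of full support. The second-order bounds of \cite{T18} coincide in special cases, among them the case of \cite{T15}, but leave a gap in general. The aim of this paper is to find the coefficient itself.

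\subsubsection*{Contribution}
We define a constant $\Xi$ through a deterministic control problem and prove that, for every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:intro}
\log\Msf(l,\epsilon)=\frac{Cl}{1-\epsilon}-\Xi\sqrt{\frac{l}{1-\epsilon}}+o(\sqrt l).
\end{equation}
None of the assumptions listed above is needed. We only require the channel to be \emph{indivisible}, which means that serving groups of decoders one after another is strictly slower than serving all of them together. This holds, for instance, whenever no $W_k$ has two identical rows. If $\epsilon$ bounds the probability that at least one decoder errs, then \eqref{eq:intro} holds for every channel.

For divisible channels, the constant in \eqref{eq:intro} can depend on $\epsilon$. We determine it when the outputs are conditionally independent and every decoder is a bottleneck. In particular, all two-user channels with conditionally independent outputs are covered. The other divisible channels remain open, and a three-user example shows that our formula does not extend to all of them. We also characterize the channels with $\Xi=0$. Finally, for a class of channels that contains those of \cite[Th.~3]{T15}, we replace $o(\sqrt l)$ by $O(\log l)$.

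\subsubsection*{Proof techniques}
The converse bounds of \cite{T15,T18} bound the probability of stopping by time $t$ and maximize over the input separately for each $t$. A codeword, however, has to serve all times at once. We capture this by cutting the decoding window into short blocks and letting the auxiliary output distribution follow the type of each block. Each codeword then defines a feasible trajectory of the control problem. We also show that, in a good code, the set of successful decoders is settled before the relevant noise occurs; a related early-stopping property for $K=1$ was proved by Yavas \cite{Yavas}. The achievability proof combines threshold decoding and randomized stopping at time zero \cite{PPV} with constant-composition and time-varying inputs, which were brought to this problem in \cite{T18}. Balancing the decoders by a perturbation of order $1/\sqrt l$ goes back to Polyanskiy's work on compound channels \cite{Pol}.

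\subsubsection*{Notation}
Logarithms are natural. Inequalities between vectors are componentwise, $\one$ is the all-one vector, and $x^+=\max\{x,0\}$. The standard Gaussian density and distribution function are $\phi$ and $\Phi$. We write $\cK=\{1,\dots,K\}$ and $w(\cS)=\sum_{k\in\cS}w_k$. The letter $c$ stands for a finite positive constant that does not depend on the number of messages or on the codeword and may change from line to line. Estimates are meant for all sufficiently large numbers of messages.

\section{System Model}
The channel has finite alphabets $\cX,\mathcal Y_1,\dots,\mathcal Y_K$ and a transition law $W(y_1,\dots,y_K|x)$ with marginals $W_k$. We say that the \emph{outputs are independent} if $W=\prod_kW_k$. Let $I_k(P)=I(P,W_k)$ and $\bI(P)=(I_k(P))_{k\in\cK}$. We assume throughout that $C>0$, and denote the set of maximizers in \eqref{eq:C} by $\Pi$. For nonempty $\cS\subseteq\cK$, let $C_\cS=\max_P\min_{k\in\cS}I_k(P)$, and let $C_k=C_{\{k\}}$. Define
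\begin{equation*}
\imath_{P,k}(x;y)=\log\frac{W_k(y|x)}{PW_k(y)},\qquad
\Sigma(P)=\sum_{x:P(x)>0}P(x)\,\mathrm{Cov}\big[(\imath_{P,k}(x;Y_k))_{k\in\cK}\,\big|\,X=x\big].
\end{equation*}
If $P(x)W_k(y|x)>0$, then $|\imath_{P,k}(x;y)|\le c+\log(1/P(x))$. Hence $\Sigma(P)$ is continuous and bounded on the whole simplex, and $|\imath_{P,k}|\le c\log n$ when $P$ is the type of a sequence of length at most $2n$.

\begin{definition}[\cite{T15,T18}]
An $(l,M,\epsilon)$-VLSF code consists of
\begin{enumerate}
\item common randomness $U$, which takes at most $K+1$ values and is independent of the message $J$, itself uniform on $\{1,\dots,M\}$;
\item encoders that produce the inputs $X_i=f_i(U,J)$;
\item for each $k$, a stopping time $\tau_k\ge0$ of the filtration $\sigma(U,Y_k^t)$ and an estimate $\hat J_k$ computed from $(U,Y_k^{\tau_k})$.
\end{enumerate}
With $T=\max_k\tau_k$, it is required that $\E[T]\le l$ and $\Pr[\hat J_k\ne J]\le\epsilon$ for every $k$.
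\end{definition}

We call $X_1,X_2,\dots$ the codeword, and regard inputs and outputs as defined at all times, including those after $T$. The random set of correct decoders is $\cD=\{k:\hat J_k=J\}$. The \emph{joint error criterion} is the stronger requirement $\Pr[\cD\ne\cK]\le\epsilon$. It is used only where it is named.

\section{Main Results}
\subsection{The second-order constant}
Let $\Lambda$ be the set of probability vectors $w$ on $\cK$ such that $w\cdot\bI(P)\le C$ for all $P$. This set is convex, and it is nonempty by the minimax theorem. Decoder $k$ is a \emph{bottleneck} if $w_k>0$ for some $w\in\Lambda$. Let $\cB$ be the set of bottlenecks. We also view the elements of $\Lambda$ as vectors in $\R^\cB$; by convexity, one of them is positive on all of $\cB$. Put
\begin{equation*}
\cR=\{r\in\R^\cB:\ \text{there is a $P$ with } 0\le r_k\le I_k(P)/C\text{ for all }k\in\cB\}.
\end{equation*}
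This set is compact and convex and contains $\one$. The coordinates of its points are at most $\rho=(\log|\cX|)/C$.

\begin{definition}
A \emph{schedule} is a map $a:\R\to\R^\cB$ such that
\begin{align}
w\cdot a(s)&\le s&&\text{for all }s\in\R,\ w\in\Lambda,\label{eq:S1}\\
\frac{a(s')-a(s)}{s'-s}&\in\cR&&\text{for all }s<s'.\label{eq:S2}
\end{align}
For $z\in\R^\cB$, let $\theta_a(z)=\inf\{s:a(s)\ge z\}$, with $\inf\emptyset=\infty$.
\end{definition}

The coordinates of a schedule are nondecreasing and $\rho$-Lipschitz, and $\theta_a(z)\ge w\cdot z$ for all $w\in\Lambda$. Let $Z_P$ consist of the coordinates in $\cB$ of an $\mathcal N(0,\Sigma(P))$ vector. We define
\begin{equation}\label{eq:Xi}
\Xi=\inf_{P\in\Pi}\ \inf_{a}\ \E[\theta_a(Z_P)]
=\inf_{P\in\Pi}\ \inf_a\int_{-\infty}^{\infty}\big(\ind{s\ge0}-\Pr[Z_P\le a(s)]\big)\,ds,
\end{equation}
where $a$ ranges over all schedules. To interpret \eqref{eq:Xi}, put $n=(\log M)/C$. At time $n+s\sqrt n/C$, the mean information of decoder $k$ exceeds $\log M$ by $\sqrt n\,a_k(s)$, and the noise has taken away $\sqrt n\,Z_{P,k}$. Thus $\theta_a(Z_P)$ is the rescaled time at which the last decoder finishes.

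\begin{proposition}\label{prop:Xi}
The constant $\Xi$ has the following properties.
\begin{enumerate}
\item The infima in \eqref{eq:Xi} are attained, and $0\le\Xi\le\min_{P\in\Pi}\E[\max_{k\in\cB}Z_{P,k}]$. The upper bound is an equality if $C_k=C$ for all $k\in\cB$.
\item $\Xi=0$ if and only if, for some $P\in\Pi$, the covariance of $Z_P$ equals $vrr^{\mathsf T}$ with $v\ge0$, $r\in\cR$, and $w\cdot r=1$ for all $w\in\Lambda$.
\item Let $K=|\cX|=2$, let the outputs be independent, and let $C<\min\{C_1,C_2\}$. Then $\Pi=\{P^*\}$ and $\Lambda=\{w\}$ are singletons. Suppose that $V_k=\Sigma_{kk}(P^*)>0$ for $k=1,2$. Unless both $V_1=V_2$ and $w_1=w_2$,
\begin{equation}\label{eq:pw}
\Xi>\int_{-\infty}^\infty\Big(\ind{s\ge0}-\sup_{b:\,w\cdot b\le s}\Pr[Z_{P^*}\le b]\Big)\,ds.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:props}.
\end{IEEEproof}

\begin{remark}
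For independent outputs with positive variances, part 2 says that $\Xi=0$ exactly when there is a single bottleneck. The right-hand side of \eqref{eq:pw} results from dropping \eqref{eq:S2}, that is, from optimizing the input separately at each time, as in the converse of \cite{T18}. Part 3 shows that this relaxation is strictly loose already for binary inputs.
\end{remark}

\subsection{Serving subsets of the decoders}
Because errors are counted separately for each decoder, a code may pick a random set $\cS$ and let all other decoders stop at time zero. Call a distribution $p$ on the subsets of $\cK$ \emph{feasible} if $\sum_{\cS\ni k}p_\cS\ge1-\epsilon$ for all $k$. Let $w\in\Lambda$. Evaluating $w\cdot\bI(P)\le C$ at a $P$ that attains $C_\cS$ gives $w(\cS)C_\cS\le C$. Every feasible $p$ therefore satisfies
\begin{equation}\label{eq:LP}
\sum_{\cS\ne\emptyset}\frac{p_\cS}{C_\cS}\ \ge\ \frac1C\sum_{\cS}p_\cS\,w(\cS)\ \ge\ \frac{1-\epsilon}{C}.
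\end{equation}
Let $\Opt$ be the set of feasible $p$ for which both inequalities are equalities. It does not depend on $w$, and it contains the distribution $p^\circ$ given by $p^\circ_\cK=1-\epsilon$ and $p^\circ_\emptyset=\epsilon$. Let $\Xi_\cS$ be the constant \eqref{eq:Xi} of the channel formed by the decoders in $\cS$, and put
\begin{equation}\label{eq:Xieps}
\Xi(\epsilon)=\frac{1}{1-\epsilon}\min_{p\in\Opt}\sum_{\cS\ne\emptyset}p_\cS\Big(\frac{C}{C_\cS}\Big)^{3/2}\Xi_\cS .
\end{equation}

\begin{definition}
The channel is \emph{divisible} if there are weights $q_\cS\ge0$ on the nonempty proper subsets of $\cK$ such that $\sum_{\cS\ni k}q_\cS\ge1$ for all $k$ and $\sum_\cS q_\cS/C_\cS=1/C$. Otherwise it is \emph{indivisible}.
\end{definition}

\begin{proposition}\label{prop:div}
\leavevmode
\begin{enumerate}
\item If the channel is indivisible, then $\Opt=\{p^\circ\}$ and $\Xi(\epsilon)=\Xi$.
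\item The channel is indivisible if no $W_k$ has two identical rows, and also if $C=\min_kC_k$.
\item A two-user channel is divisible if and only if $1/C_1+1/C_2=1/C$. In that case $\cB=\cK$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:props}.
\end{IEEEproof}

\subsection{Asymptotic expansion}
\begin{theorem}\label{thm:main}
For every channel and every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:main}
\log\Msf(l,\epsilon)\ \ge\ \frac{Cl}{1-\epsilon}-\Xi(\epsilon)\sqrt{\frac{l}{1-\epsilon}}+o(\sqrt l).
\end{equation}
Equality holds in each of the following cases:
\begin{enumerate}
\item[(a)] the channel is indivisible, so that $\Xi(\epsilon)=\Xi$;
\item[(b)] the outputs are independent and $\cB=\cK$.
\end{enumerate}
Under the joint error criterion, \eqref{eq:intro} holds for every channel.
\end{theorem}
\begin{IEEEproof}
Section~\ref{sec:conv} contains the converse and Section~\ref{sec:ach} the achievability.
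\end{IEEEproof}

\begin{corollary}\label{cor:two}
For every two-user channel with independent outputs, \eqref{eq:main} is an equality, and
\begin{equation*}
\Xi(\epsilon)=\begin{cases}\Xi,&\text{if }1/C_1+1/C_2>1/C,\\[1mm]
\dfrac{(1-2\epsilon)^+}{1-\epsilon}\,\Xi,&\text{if }1/C_1+1/C_2=1/C.\end{cases}
\end{equation*}
\end{corollary}
\begin{IEEEproof}
By Proposition~\ref{prop:div}, case (a) or case (b) applies. In the divisible case, $\Opt$ consists of the distributions with $p_{\{1\}}=p_{\{2\}}=1-\epsilon-p_\cK$. The least possible value of $p_\cK$ is $(1-2\epsilon)^+$, and $\Xi_{\{1\}}=\Xi_{\{2\}}=0$.
\end{IEEEproof}

\begin{remark}
Some hypothesis is needed for equality in \eqref{eq:main}. Appendix~\ref{app:ex} gives a divisible three-user channel with independent outputs and $\cB\ne\cK$ for which the constant $\Xi(1/2)$ can be strictly improved.
\end{remark}

\begin{theorem}\label{thm:log}
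Suppose that $C_1=\dots=C_K=C$, and that $K=2$ or the outputs are independent. Then, for every $\epsilon\in(0,1)$,
\begin{equation*}
\log\Msf(l,\epsilon)=\frac{Cl}{1-\epsilon}-\sqrt{\frac{l}{1-\epsilon}}\ \min_{P\in\Pi}\E\Big[\max_kZ_{P,k}\Big]+O(\log l).
\end{equation*}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:log}.
\end{IEEEproof}

\begin{remark}
For $K=2$, the expectation in Theorem~\ref{thm:log} equals $\sqrt{(\Sigma_{11}+\Sigma_{22}-2\Sigma_{12})/(2\pi)}$, where $\Sigma=\Sigma(P)$. For the channels of \cite[Th.~3]{T15}, with dispersions $V_1$ and $V_2$, we obtain
\begin{equation*}
\log\Msf(l,\epsilon)=\frac{Cl}{1-\epsilon}-\sqrt{\frac{(V_1+V_2)\,l}{2\pi(1-\epsilon)}}+O(\log l).
\end{equation*}
This coefficient was shown to be achievable in \cite{T15}, with remainder $O(l^{1/4+\delta})$, and to be optimal in \cite{T18}. What we add for these channels is the logarithmic remainder. A term of order $\log l$ can be present already for $K=1$, where its coefficient is not known in general \cite{Yavas}.
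\end{remark}

\section{Asymptotic Analysis: Converse Bound}\label{sec:conv}
Put $L=\log M$ and $\kappa=(1-\epsilon)C^{-3/2}\,\Xi(\epsilon)$, with $\Xi$ in place of $\Xi(\epsilon)$ under the joint error criterion. We prove that every sequence of codes with $M\to\infty$ satisfies
\begin{equation}\label{eq:goal}
\E[T]\ge(1-\epsilon)L/C+\kappa\sqrt L-o(\sqrt L).
\end{equation}
Solving for $L$ then gives the converse. Suppose that \eqref{eq:goal} fails. After passing to a subsequence, there is an $\eta>0$ such that
\begin{equation}\label{eq:contra}
\E[T]\le(1-\epsilon)L/C+(\kappa-\eta)\sqrt L,
\end{equation}
and the feasible distributions $p_\cS=\Pr[\cD=\cS]$ converge to a limit $p^*$.

We use two lemmas. The first is a version of the Verd\'u--Han bound \cite{VH}; compare \cite[Lem.~2]{T18}.

\begin{lemma}\label{lem:VH}
For all $k$, $t$, $\gamma$, and every distribution $Q$ on $\mathcal Y_k^t$,
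\begin{equation*}
\Pr\big[k\in\cD,\ \tau_k\le t,\ W_k^t(Y_k^t|X^t)\le e^{\gamma}Q(Y_k^t)\big]\le e^{\gamma}/M .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Given $U$, the sets $E_j=\{y^t:\tau_k\le t,\ \hat J_k=j\}$ are disjoint. The conditional probability of the event is at most $M^{-1}\sum_je^\gamma Q(E_j)$.
\end{IEEEproof}

\begin{lemma}\label{lem:lsc}
Let $a_j$ be schedules and let $0\le B_j\to\infty$. Let $Z_j$ be random vectors with bounded second moments that converge in distribution to $Z_P$. Then there is a schedule $a$ such that
$\liminf_j\E[\min\{B_j,\theta_{a_j}(Z_j)\}]\ge\E[\theta_a(Z_P)]$.
\end{lemma}
\begin{IEEEproof}
Pass to a subsequence that attains the lower limit. By Skorokhod's theorem, we may assume that $Z_j\to Z_P$ almost surely. The integrands are bounded below by the uniformly integrable variables $-\|Z_j\|$, so Fatou's lemma applies.

If some coordinate of $a_j(0)$ tends to $-\infty$ along a subsequence, then $\theta_{a_j}(Z_j)\to\infty$ along it by the Lipschitz property, and any $a$ will do. Otherwise, \eqref{eq:S1} with a $w$ positive on $\cB$ shows that $a_j(0)$ is bounded. By the Arzel\`a--Ascoli theorem, a subsequence of $(a_j)$ converges pointwise to a map $a$, which is a schedule because $\cR$ is closed. If $s<\theta_a(Z_P)$, then $a_k(s)<Z_{P,k}$ for some $k$. Eventually $a_{j,k}(s)<Z_{j,k}$, and so $\theta_{a_j}(Z_j)\ge s$. Fatou's lemma concludes the proof.
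\end{IEEEproof}

\subsection{From codewords to schedules}\label{sec:window}
Fix a nonempty set $\cS$. In this subsection, $\Lambda$, $\cB$, and schedules refer to the channel formed by the decoders in $\cS$. Let
\begin{equation*}
n=L/C_\cS,\qquad \Theta_\cS=C_\cS(T-n)/\sqrt n,\qquad n_0=\lfloor n-n^{0.6}\rfloor .
\end{equation*}
Divide time into one long block $\{1,\dots,n_0\}$ followed by blocks of length $\lceil n^{0.3}\rceil$. Let $n_1$ be the first block end after $n+n^{0.6}$. Let $P_i$ be the type of the codeword on the block that contains $i$, and let $\bar P=P_1$ be the type of the long block. For $k\in\cS$, define
\begin{equation*}
A_k(t)=\sum_{i\le t}\imath_{P_i,k}(X_i;Y_{k,i}),\qquad
m_k(u)=\int_0^uI_k(P_{\lceil v\rceil})\,dv,\qquad N_k=m_k(n_0)-A_k(n_0).
\end{equation*}
Given the codeword, the mean of $A_k(t)$ equals $m_k(t)$ at each block end. For $n_0\le t\le n_1$, it therefore differs from $m_k(t)$ by at most $cn^{0.3}\log n$. Moreover, $N=(N_k)_{k\in\cS}$ is a sum of $n_0$ independent centered vectors, and its covariance is the $\cS$-submatrix of $n_0\Sigma(\bar P)$.

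Let $\cG$ be the event that, for all $k\in\cS$ and all integers $t\in[n_0,n_1]$,
\begin{enumerate}
\item $A_k(t)>L-n^{0.4}$ whenever $k\in\cD$ and $\tau_k\le t$;
\item $A_k(t)\le m_k(t)-N_k+n^{0.4}$ and $|N_k|\le n^{0.55}$.
\end{enumerate}
There are at most $\exp(cn^{0.3}\log n)$ sequences of block types. Apply Lemma~\ref{lem:VH} to each of them, with $Q=\prod_{i\le t}P_iW_k$ and $\gamma=L-n^{0.4}$. By the union bound, the first condition fails with probability at most $c/n$. So does the second, by Hoeffding's inequality applied to $N_k$ and to the at most $3n^{0.6}$ terms of $A_k(t)-A_k(n_0)$. Hence $\Pr[\cG^c]\le c/n$.

On $\cG\cap\{\cD=\cS\}$, for integers $t\in[n_0,n_1]$,
\begin{equation}\label{eq:star}
T\le t\quad\Longrightarrow\quad N_k-2n^{0.4}\le m_k(t)-L\ \text{ for all }k\in\cS .
\end{equation}
For $w\in\Lambda$ we have $w\cdot m(u)\le C_\cS u$, so $w\cdot m(n_0)-L\le-C_\cS n^{0.6}$. The right-hand side of \eqref{eq:star} thus fails at $t=n_0$, and $T>n_0$. Call the codeword \emph{weak} if $I_k(\bar P)<C_\cS-n^{-1/4}$ for some $k\in\cS$. In that case $m_k(n_1)-L\le-n^{3/4}/2$, and \eqref{eq:star} gives $T>n_1$.

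For $k\in\cB$, put
\begin{equation*}
a_k(s)=\big(m_k(n+s\sqrt n/C_\cS)-L\big)/\sqrt n
\end{equation*}
when the argument of $m_k$ lies in $[n_0,n_1]$, and extend $a$ to $\R$ continuously with slope $\one$. The bound $w\cdot m(u)\le C_\cS u$ gives \eqref{eq:S1}. The slopes of $a$ are $\one$ and $(I_k(P_i)/C_\cS)_{k\in\cB}$, so the convexity of $\cR$ gives \eqref{eq:S2}. Thus $a$ is a schedule determined by the codeword. We let $\theta_a$ ignore coordinates outside $\cB$. Taking $t=T$ in \eqref{eq:star}, we find that on $\cG\cap\{\cD=\cS\}$,
\begin{equation}\label{eq:alt}
\Theta_\cS\ge C_\cS n^{0.1},\quad\text{or the codeword is not weak and}\quad\Theta_\cS\ge\theta_a\big(N/\sqrt n-2n^{-0.1}\one\big).
\end{equation}
In particular, $\Theta_\cS\ge-\|N\|/\sqrt n-2$ on this event. We always have $\Theta_\cS\ge-C_\cS\sqrt n$. Since $\E\|N\|^2\le cn$ and $\Pr[\cG^c]\le c/n$,
\begin{equation}\label{eq:L2}
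\E\big[\big((-\Theta_\cS)^+\big)^2\,\ind{\cD=\cS}\big]\le c .
\end{equation}

\subsection{The set of correct decoders is settled early}
By the definition of $\Theta_\cS$,
\begin{equation}\label{eq:decomp}
\E[T]=\E[T\ind{\cD=\emptyset}]+L\sum_{\cS\ne\emptyset}\frac{p_\cS}{C_\cS}+\sqrt L\sum_{\cS\ne\emptyset}C_\cS^{-3/2}\,\E[\Theta_\cS\ind{\cD=\cS}].
\end{equation}
Comparing this with \eqref{eq:contra}, and using \eqref{eq:LP} and \eqref{eq:L2}, we get
\begin{equation}\label{eq:first}
p^*\in\Opt\qquad\text{and}\qquad\E[T\ind{\cD=\emptyset}]\le c\sqrt L .
\end{equation}
In case (a), $p^*=p^\circ$ by Proposition~\ref{prop:div}. The same holds under the joint error criterion, because then $p^*_\cK\ge1-\epsilon$.

\begin{lemma}\label{lem:early}
Suppose that $p^*=p^\circ$ or that (b) holds. Then there are times $\sigma_k\in\{0,1,\dots,\infty\}$, determined by the codeword, such that the set $\hat\cD=\{k:\tau_k>\sigma_k\}$ has the following properties.
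\begin{enumerate}
\item $\Pr[\hat\cD\ne\cD]\to0$.
\item Given $(U,J)$, the set $\hat\cD$ is independent of $\{Y_{k,i}:k\in\cK,\ i>\sigma_k\}$.
\item Let $p^*_\cS>0$ and $k\in\cS$. Let $N_k''$ be the sum of those centered terms of $N_k$ that have index $i\le\sigma_k$. Then $\E[(N_k'')^2\mid U,J]=o(L)$, uniformly over the codewords that are not weak for $\cS$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Suppose first that $p^*=p^\circ$, and take $\sigma_k=\sigma=\lfloor L^{2/3}\rfloor$ for all $k$. Then $\Pr[\cD\notin\{\emptyset,\cK\}]\to0$. By \eqref{eq:first} and Markov's inequality, $\Pr[\cD=\emptyset,\,T>\sigma]\to0$. Lemma~\ref{lem:VH} with uniform $Q$ gives $\Pr[k\in\cD,\,\tau_k\le\sigma]\le|\mathcal Y_k|^\sigma/M\to0$. This proves property 1. Property 2 holds because the channel is memoryless, and the quantity in property 3 is at most $cL^{2/3}\log^2L$.

Now assume (b). Fix $w\in\Lambda$ with all entries positive, and $P^*\in\Pi$. Put
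\begin{equation}\label{eq:dk}
Q_k^*=P^*W_k,\qquad d_k(x)=D(W_k(\cdot|x)\|Q_k^*),\qquad \jmath_k(x;y)=\log\frac{W_k(y|x)}{Q^*_k(y)} .
\end{equation}
The distribution $P^*$ maximizes $w\cdot\bI$, with value $C$. Differentiating toward the point mass at $x$ gives $\sum_kw_kd_k(x)\le C$. In particular, all $d_k(x)$ are finite. Since $I_k(P)=\sum_xP(x)d_k(x)-D(PW_k\|Q_k^*)$, it also follows that
\begin{equation}\label{eq:KKT}
\sum_kw_kD(PW_k\|Q_k^*)\le C-w\cdot\bI(P)\quad\text{for all }P.
\end{equation}
Let $\mu_k(t)=\sum_{i\le t}d_k(X_i)$ and $\sigma_k=\sup\{t:\mu_k(t)\le L^{2/3}\}$. Given $(U,J)$, the event $\{\tau_k>\sigma_k\}$ depends only on the outputs $Y_{k,i}$ with $i\le\sigma_k$. Property 2 thus follows from the independence of the outputs.

Given the codeword, $\sum_{i\le t}\jmath_k(X_i;Y_{k,i})$ has mean $\mu_k(t)$ and bounded independent terms. The terms with $d_k(X_i)=0$ vanish, and there are at most $c\mu_k(t)$ others. Lemma~\ref{lem:VH} with $\gamma=L-L^{0.6}$ and Hoeffding's inequality give, for each $t$,
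\begin{equation*}
\Pr[k\in\cD,\ \tau_k=t,\ \mu_k(t)\le L-2L^{0.6}]\le e^{-L^{0.6}}+e^{-L^{0.2}/c}.
\end{equation*}
Summing over $t\le L^2$ and using $\Pr[T>L^2]\le c/L$, we get
\begin{equation}\label{eq:enough}
\Pr[k\in\cD,\ \mu_k(\tau_k)\le L-2L^{0.6}]\le c/L .
\end{equation}
Hence $\Pr[k\in\cD\setminus\hat\cD]\to0$. Next, $CT\ge\sum_kw_k\mu_k(T)\ge\sum_kw_k\mu_k(\tau_k)$, so \eqref{eq:enough} yields
\begin{equation*}
C\,\E[T]\ge(1-\epsilon)L-cL^{0.6}+\sum_kw_k\E[\mu_k(\tau_k)\ind{k\notin\cD}] .
\end{equation*}
By \eqref{eq:contra}, each expectation in the last sum is at most $cL^{0.6}$. Since $\mu_k(\tau_k)>L^{2/3}$ for $k\in\hat\cD$, Markov's inequality gives $\Pr[k\in\hat\cD\setminus\cD]\to0$. This proves property 1.

Finally, let $p^*_\cS>0$. Equality in \eqref{eq:LP} forces $w(\cS)C_\cS=C$. A codeword that is not weak therefore has $w\cdot\bI(\bar P)\ge C-n^{-1/4}$, and $\bar PW_k\to Q_k^*$ uniformly by \eqref{eq:KKT}. If $d_k(X_i)=0$, then $\imath_{\bar P,k}(X_i;Y_{k,i})=\log(Q_k^*(Y_{k,i})/\bar PW_k(Y_{k,i}))$, which tends to zero uniformly. Such terms contribute $o(L)$ to the variance of $N_k''$. There are at most $cL^{2/3}$ other terms, each of variance at most $c\log^2L$. This proves property 3.
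\end{IEEEproof}

\subsection{Conclusion of the proof}
We claim that, for every nonempty $\cS$,
\begin{equation}\label{eq:claim}
\liminf\E[\Theta_\cS\ind{\cD=\cS}]\ge p^*_\cS\,\Xi_\cS .
\end{equation}
If $p^*_\cS=0$, this follows from \eqref{eq:L2} and the Cauchy--Schwarz inequality. Suppose that $p^*_\cS>0$. We use the notation of Section~\ref{sec:window}, and put $N'=N-N''$. By Lemma~\ref{lem:early}, we can let $\delta_L\to0$ so slowly that the event
\begin{equation*}
\mathcal E=\cG^c\cup\{\hat\cD\ne\cD\}\cup\big\{\text{the codeword is not weak and }\|N''\|/\sqrt n+2n^{-0.1}>\delta_L\big\}
\end{equation*}
has vanishing probability. Choose $B_L\to\infty$ with $0\le B_L\le C_\cS n^{0.1}$ and $B_L\Pr[\mathcal E]\to0$. Let $\Psi=B_L$ if the codeword is weak, and
\begin{equation*}
\Psi=\min\big\{B_L,\ \theta_a(N'/\sqrt n-\delta_L\one)\big\}
\end{equation*}
otherwise. By \eqref{eq:alt}, $\Theta_\cS\ind{\cD=\cS}\ge\Psi\ind{\hat\cD=\cS}$ outside $\mathcal E$. On $\mathcal E$ we use \eqref{eq:L2} and $\Psi\le B_L$. Since $\Psi$ and $\hat\cD$ are independent given $(U,J)$, we obtain
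\begin{equation*}
\E[\Theta_\cS\ind{\cD=\cS}]\ \ge\ \E[\Psi\ind{\hat\cD=\cS}]-o(1)\ \ge\ \Pr[\hat\cD=\cS]\ \min_{u,j}\E[\Psi\mid U=u,J=j]-o(1).
\end{equation*}
Here $\Pr[\hat\cD=\cS]\to p^*_\cS$. For each code, pick a codeword that attains the minimum. Along a subsequence of weak codewords, the minimum tends to infinity. Any subsequence of codewords that are not weak has a further subsequence along which $\bar P$ converges to a distribution $P$ that attains $C_\cS$. The terms of $N/\sqrt n$ are $O(n^{-1/2}\log n)$ and $\Sigma$ is continuous, so the Lindeberg--Feller theorem shows that the bottleneck coordinates of $N/\sqrt n$ converge in distribution to $Z_P$. By property 3 of Lemma~\ref{lem:early}, so do those of $N'/\sqrt n-\delta_L\one$. By Lemma~\ref{lem:lsc}, the lower limit of the minimum is at least $\Xi_\cS$. This proves \eqref{eq:claim}.

Insert \eqref{eq:LP} and \eqref{eq:claim} in \eqref{eq:decomp}. Since $p^*\in\Opt$, and $p^*=p^\circ$ under the joint error criterion, we have $\sum_{\cS\neq\emptyset}p^*_\cS C_\cS^{-3/2}\Xi_\cS\ge\kappa$. This contradicts \eqref{eq:contra} and proves \eqref{eq:goal}.

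\section{Asymptotic Analysis: Achievability Bound}\label{sec:ach}
A \emph{random code} is a mixture of finitely many deterministic codes, with no bound on their number.

\begin{lemma}\label{lem:ach}
Fix $\eta>0$ and put $n=L/C$. For all large $M$, there is a random code with $\Pr[\cD\ne\cK]=O(1/L)$ and $\E[T]\le n+(\Xi+\eta)\sqrt n/C$.
\end{lemma}

We first deduce \eqref{eq:main}. Apply the lemma to the channel formed by each nonempty $\cS$, and let the decoders outside $\cS$ stop at time zero. For $\cS=\emptyset$, all decoders stop at time zero. Let $c_0/L$ bound the error probabilities supplied by the lemma, and let $p$ attain the minimum in \eqref{eq:Xieps}. With probability $\zeta=c_0/(\epsilon L)$ take $\cS=\cK$, and otherwise draw $\cS$ from $p$. Each decoder errs with probability at most $(1-\zeta)\epsilon+c_0/L=\epsilon$, and
\begin{equation*}
\E[T]\le(1-\epsilon)L/C+(\kappa+C^{-3/2}\eta)\sqrt L+O(1).
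\end{equation*}
Under the joint error criterion, take $p=p^\circ$. Minimizing $\E[T]$ over the mixing weights of the deterministic codes, subject to the error constraints, is a linear program with at most $K+1$ constraints besides nonnegativity. It has an optimal solution with at most $K+1$ nonzero weights, which is a VLSF code. Since $\eta$ is arbitrary, solving for $L$ proves the achievability part of Theorem~\ref{thm:main}.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:ach}]
Let $(P,a)$ attain \eqref{eq:Xi}. Fix $B,H,\delta>0$ with $B/\delta$ an integer. In this proof, $c$ may depend on these choices.

\emph{Reaching the schedule.} Define $b\in\R^K$ by $b_k=a_k(-B)+B$ for $k\in\cB$ and $b_k=H+B$ for $k\notin\cB$. By \eqref{eq:S1}, $w\cdot b\le0$ for all $w\in\Lambda$. By the concavity of mutual information,
\begin{equation*}
\mathcal C=\{v\in\R^K:\ v\le\lambda(\bI(P')/C-\one)\text{ for some }\lambda\ge0\text{ and some }P'\}
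\end{equation*}
is a convex cone. If $b$ were outside its closure, some $w$ would satisfy $w\cdot b>0\ge w\cdot v$ for all $v\in\mathcal C$. Such a $w$ is nonnegative and, after normalization, belongs to $\Lambda$, which is a contradiction. Hence there are $\lambda\ge0$ and $P'$ with $\lambda(\bI(P')/C-\one)\ge b-\delta\one$.

\emph{Following the schedule.} Put $s_0=-B+2\delta-\lambda$, and define input distributions $P^{(s)}$ for $s\ge s_0$ as follows.
\begin{itemize}
\item On $[s_0,-B+2\delta)$, use $P'$.
\item On $[(j+2)\delta,(j+3)\delta)$, for each integer $j$ with $-B\le j\delta<B$, use a distribution whose mutual informations satisfy $\delta I_k/C\ge a_k((j+1)\delta)-a_k(j\delta)$ for all $k\in\cB$. It exists by \eqref{eq:S2}.
\item On $[B+2\delta,\infty)$, use $P$.
\end{itemize}
Let $\tilde a(s)=s_0\one+C^{-1}\int_{s_0}^s\bI(P^{(u)})\,du$. Then $\tilde a(-B+2\delta)\ge b+(\delta-B)\one$, and by induction $\tilde a_k((j+2)\delta)\ge a_k(j\delta)+\delta$ for $k\in\cB$ and $|j\delta|\le B$. Define the schedule $a^B(s)=a(\min\{s,B\})+(s-B)^+\one$. By monotonicity and $\bI(P)\ge C\one$, for all $s\ge-B$,
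\begin{equation}\label{eq:track}
\tilde a_k(s+3\delta)\ge\begin{cases}a_k^B(s)+\delta,&k\in\cB,\\ H+(s-B)^++\delta,&k\notin\cB.\end{cases}
\end{equation}

\emph{The code.} Let $t(s)=\lfloor n+s\sqrt n/C\rfloor$ and $n_0=t(s_0)$. Let $\bar P$ be a type of length $n_0$ with the same support as $P$ and with $\|\bar P-P\|\le c/n$, so that $\|\bI(\bar P)-\bI(P)\|\le c/n$. Put $P_i=\bar P$ for $i\le n_0$ and $P_i=P^{(C(i-n)/\sqrt n)}$ for $i>n_0$. Draw $M$ codewords of length $\lceil2n\rceil$ independently. The first $n_0$ symbols are uniform on the type class of $\bar P$, and each later symbol is drawn independently from its $P_i$.

Decoder $k$ stops as soon as the metric $\sum_{i\le t}\imath_{P_i,k}(x_i;Y_{k,i})$ of some codeword reaches $\gamma=L+(|\cX|+2)\log n$, and outputs such a codeword. It stops at time $\lceil2n\rceil$ in any case. Let $A_k(t)$ be the metric of the transmitted codeword.

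The law of a codeword is at most $(n_0+1)^{|\cX|}\prod_iP_i$. Under $\prod_iP_i$, and for a fixed output sequence, the exponential of the metric has mean one. By Markov's inequality and the union bound, the probability that some wrong codeword reaches $\gamma$ at some decoder is at most $K\lceil2n\rceil M(n_0+1)^{|\cX|}e^{-\gamma}\le c/n$. For the transmitted codeword, whenever $s\ge s_0$ and $t(s)\le\lceil2n\rceil$,
\begin{equation}\label{eq:mom}
\E[A_k(t(s))]\ge L+\sqrt n\,\tilde a_k(s)-c,\qquad\mathrm{Var}[A_k(t(s))]\le cn,\qquad\tilde a_k(s)\ge s-c .
\end{equation}
By Chebyshev's inequality, it fails to reach $\gamma$ with probability at most $c/n$. Thus $\Pr[\cD\ne\cK]\le c/n$.

\emph{The average length.} Put $\Theta=C(T-n)/\sqrt n$. If $\Theta>s$, then $t(s)<\lceil2n\rceil$ and $A_k(t(s))<\gamma$ for some $k$. By \eqref{eq:mom} and Chebyshev's inequality, $\Pr[\Theta>s]\le c/(1+s^2)$ for $s\ge-B$, uniformly in $n$.

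The vector $A(n_0)$ has the same distribution for all inputs of type $\bar P$. For fixed $s$, the later terms of $A(t(s))$ have total variance $O(\sqrt n)$. Hence $(\E[A(t(s))]-A(t(s)))/\sqrt n$ converges in distribution to $Z\sim\mathcal N(0,\Sigma(P))$. By \eqref{eq:track} and \eqref{eq:mom}, for $s\ge-B$,
\begin{align*}
\limsup\Pr[\Theta>s+3\delta]&\le\Pr[Z_k\ge\tilde a_k(s+3\delta)\text{ for some }k]\\
&\le\Pr[\theta_{a^B}(Z_P)>s]+\sum_{k\notin\cB}\Pr[Z_k>H+(s-B)^+].
\end{align*}
We have $\E[\Theta]\le3\delta-B+\int_{-B}^\infty\Pr[\Theta>s+3\delta]\,ds$, so the reverse Fatou lemma gives
\begin{equation*}
\limsup\E[\Theta]\le3\delta+\E[\max\{\theta_{a^B}(Z_P),-B\}]+\sum_{k\notin\cB}\int_{-B}^\infty\Pr[Z_k>H+(s-B)^+]\,ds .
\end{equation*}
The Lipschitz property gives $\theta_{a^B}\le\theta_a+\rho(\theta_a-B)^+$, and $\theta_a(Z_P)$ is integrable with mean $\Xi$. The middle term is therefore below $\Xi+\eta/2$ for large $B$. Taking $H$ large and $\delta$ small then brings the sum of the other terms below $\eta/2$.
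\end{IEEEproof}

\appendices
\section{Proofs of Propositions~\ref{prop:Xi} and~\ref{prop:div}}\label{app:props}
\subsection{Proof of Proposition~\ref{prop:Xi}}
\emph{Part 1.} The set $\Pi$ is compact and $\Sigma$ is continuous, so Lemma~\ref{lem:lsc}, applied to a minimizing sequence, gives attainment. The lower bound follows from $\theta_a(z)\ge w\cdot z$, and the upper bound from the schedule $a(s)=s\one$. If $C_k=C$, then the $k$th unit vector lies in $\Lambda$, so every schedule has $a_k(s)\le s$. If this holds for all $k\in\cB$, then $s\one$ is optimal.

\emph{Part 2.} If the condition holds, then $Z_P=Gr$ for a centered scalar Gaussian $G$. The map $a(s)=sr$ is a schedule with $\theta_a(Z_P)\le G$, so $\Xi=0$.

Conversely, let $\Xi=0$ be attained by $(P,a)$. Put $\theta=\theta_a(Z_P)$, and take $w\in\Lambda$ positive on $\cB$. We have $\theta\ge w\cdot a(\theta)\ge w\cdot Z_P$, and both ends have mean zero. Hence $\theta=w\cdot Z_P$ and $Z_P=a(\theta)$ almost surely. Since $a$ is nondecreasing, the support of $Z_P$ is a totally ordered linear subspace. If it is $\{0\}$, take $v=0$ and $r=\one$. Otherwise it is a line, spanned by some $r\ge0$ with $w\cdot r=1$. Then $Z_P=\theta r$ with $\theta$ a nondegenerate Gaussian, so $a(s)=sr$ for all $s$ by continuity. Now \eqref{eq:S2} gives $r\in\cR$, and \eqref{eq:S1} at $s=\pm1$ gives $w'\cdot r=1$ for all $w'\in\Lambda$.

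\emph{Part 3.} For binary inputs and $C>0$, both $I_k$ are strictly concave, so $P^*$ is unique and interior. Every $w\in\Lambda$ is positive because $C<\min_kC_k$. Thus $\bI(P^*)=C\one$, and $P^*$ is the only maximizer of $w\cdot\bI$. The derivatives of $I_1$ and $I_2$ at $P^*$ are nonzero, so the stationarity of $w\cdot\bI$ at $P^*$ determines $w$.

By \eqref{eq:S1}, the weak form of \eqref{eq:pw} holds. Suppose that there is equality, and let $a$ be optimal. Then $a(s)$ maximizes $\prod_k\Phi(b_k/\sqrt{V_k})$ subject to $w\cdot b\le s$, for almost every $s$. By the first-order conditions and continuity, for all $s$ we have $w\cdot a(s)=s$, and
\begin{equation}\label{eq:lag}
\frac{\phi(a_k(s)/\sqrt{V_k})}{w_k\sqrt{V_k}\,\Phi(a_k(s)/\sqrt{V_k})}\quad\text{does not depend on }k .
\end{equation}
The only $r\in\cR$ with $w\cdot r=1$ is $\one$. Hence $a(s)=s\one+a(0)$ by \eqref{eq:S2}. Taking logarithms in \eqref{eq:lag}, we see that the difference of the two polynomials $(s+a_k(0))^2/(2V_k)+\log(w_k\sqrt{V_k})$ tends to zero as $s\to\infty$. They are therefore equal, which forces $V_1=V_2$ and $w_1=w_2$.

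\subsection{Proof of Proposition~\ref{prop:div}}
\emph{Part 1.} Let $p\in\Opt$. If $p_\cK\ge1-\epsilon$, equality in \eqref{eq:LP} forces $p=p^\circ$. Otherwise, the weights $q_\cS=p_\cS/(1-\epsilon-p_\cK)$ show that the channel is divisible.

\emph{Part 2.} Let $q$ witness divisibility, let $w\in\Lambda$, and let $w_k>0$. Arguing as in \eqref{eq:LP}, we find that $\sum_{\cS\ni k}q_\cS=1$, and that $w(\cS)C_\cS=C$ whenever $q_\cS>0$. Since the sets are proper and $\sum_\cS q_\cS|\cS|\ge K$, we have $\sum_\cS q_\cS>1$. So some $\cS$ with $q_\cS>0$ does not contain $k$. As $w(\cS)>0$, the vector $w$ is not a unit vector. Hence $\Lambda$ contains no unit vector, that is, $C<\min_jC_j$. Moreover, if $P$ attains $C_\cS$, then $C\ge w(\cS)C_\cS+w_kI_k(P)$, so $I_k(P)=0$. Since $P$ is not a point mass, $W_k$ has two identical rows.

\emph{Part 3.} Every $w\in\Lambda$ has $w_k\le C/C_k$, so $1/C_1+1/C_2\ge1/C$. The weights must satisfy $q_{\{1\}},q_{\{2\}}\ge1$, so divisibility is equivalent to equality. In that case $w_k=C/C_k>0$.

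\section{Proof of Theorem~\ref{thm:log}}\label{app:log}
Here $\cB=\cK$ and $\Xi=\min_{P\in\Pi}\E[\max_kZ_{P,k}]$ by Proposition~\ref{prop:Xi}. We use the notation \eqref{eq:dk}. Now $Q_k^*$ is the capacity-achieving output distribution of $W_k$. Hence $d_k(x)\le C$ for all $x$, with equality on the support of each $P\in\Pi$. Put $n=L/C$. It suffices to show that the least average length is $(1-\epsilon)(L+\Xi\sqrt n)/C+O(\log n)$.

We use Zhai's theorem \cite[Th.~1.1]{Zhai}: a sum of $m\ge1$ i.i.d.\ centered vectors in $\R^K$, each of norm at most $\beta$, is within quadratic Wasserstein distance $5\sqrt K\beta(1+\log m)$ of the centered Gaussian vector with the same covariance.

\subsection{Achievability}
Draw all symbols independently from a minimizing $P\in\Pi$. Use threshold decoding as in Section~\ref{sec:ach}, with $\gamma=L+2\log n$ and a forced stop at $t_1=\lceil n+\sqrt n\log n\rceil$. The union bound and Hoeffding's inequality give $\Pr[\cD\ne\cK]\le c/n$.

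Let $T'$ be the first time at which $\min_kA_k(t)\ge\gamma$, or $t_1$ if that is earlier. Then $T\le T'$ and $\min_kA_k(T')\le\gamma+c$. The process $Ct\one-A(t)$ is a centered random walk with bounded steps of covariance $\Sigma(P)$, so $G(t)=\max_k(Ct-A_k(t))$ is a submartingale. By optional stopping and Zhai's theorem,
\begin{equation*}
C\,\E[T']=\E\big[\min_kA_k(T')\big]+\E[G(T')]\le\gamma+c+\E[G(t_1)]\le L+\Xi\sqrt n+c\log n .
\end{equation*}
Mixing with an immediate stop, as in Section~\ref{sec:ach} with $p=p^\circ$, gives the required bound.

\subsection{Converse}
Put $h=\lceil\sqrt n\log n\rceil$, $n_0=\lfloor n\rfloor-h$, $m=n_0-h$, and $n_2=\lceil2n\rceil$. Let $P$ be the type of $X_{h+1},\dots,X_{n_0}$, and put
\begin{equation*}
\Delta_k=C-I_k(P)=\Big(C-\sum_xP(x)d_k(x)\Big)+D(PW_k\|Q^*_k),\qquad \Delta=\max_k\Delta_k .
\end{equation*}
Both summands of $\Delta_k$ are nonnegative. Define
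\begin{equation*}
N_k(t)=\sum_{i\le t}\big(d_k(X_i)-\jmath_k(X_i;Y_{k,i})\big),\quad g_k=\min\Big\{\frac{m\Delta_k}4,\sqrt{n\log n}\Big\},\quad R_k=g_k+N_k(n_0)-N_k(h).
\end{equation*}
Given $(U,J)$, each $N_k(t)$ is a martingale with bounded increments with respect to the outputs of all decoders.

\emph{Step 1: for every codeword,}
\begin{equation}\label{eq:R}
\E\big[\max_kR_k\bigm|U,J\big]\ge\Xi\sqrt n-c\log n .
\end{equation}
Let $\Sigma^*(P)=\sum_xP(x)\mathrm{Cov}[(\jmath_k(x;Y_k))_k\mid X=x]$. This is linear in $P$ and equals $\Sigma(P)$ on $\Pi$. Let $Z\sim\mathcal N(0,\Sigma^*(P))$. If $K=2$ or the outputs are independent, each coordinate of $Z$ is a largest one with probability at least $2^{-K}$. Applying Zhai's theorem to the positions of each input letter separately, we bound the left-hand side of \eqref{eq:R} from below by
\begin{equation}\label{eq:R2}
\E\big[\max_k(g_k+\sqrt mZ_k)\big]-c\log n\ \ge\ \sqrt m\,\E\big[\max_kZ_k\big]+2^{-K}\max_kg_k-c\log n .
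\end{equation}

The set $\Pi$ is the polytope cut out of the simplex by the equations $PW_k=Q_k^*$ and $\sum_xP(x)d_k(x)=C$. By Pinsker's inequality, our type $P$ violates them by at most $c\sqrt\Delta$. Hoffman's bound \cite{Hoff} states that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining constraints. Hence some $P''\in\Pi$ has $\xi=\max_x|P(x)-P''(x)|\le c\sqrt\Delta$.

Write $P''=\sum_j\lambda_jv_j$ as a convex combination of the vertices of $\Pi$, and let $\nu$ be the least positive entry of any vertex. Put $\tilde P=\sum_j(\lambda_j-\xi/\nu)^+v_j$. If $\tilde P(x)>0$, then $\tilde P(x)\le P''(x)-\xi\le P(x)$. Thus $P\ge\tilde P=\alpha P'$ for some $P'\in\Pi$ and some $\alpha\in[0,1]$ with $\alpha\ge1-c\sqrt\Delta$. It follows that $\Sigma^*(P)-\alpha\Sigma(P')$ is positive semidefinite. Adding an independent centered vector cannot decrease an expected maximum, so
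\begin{equation*}
\E\big[\max_kZ_k\big]\ge\sqrt\alpha\,\Xi\ge\Xi-c\sqrt\Delta .
\end{equation*}
Since $\Delta\le C$, the quantity $2^{-K}\min\{m\Delta/4,\sqrt{n\log n}\}-c\sqrt{m\Delta}$ is bounded below by a constant. Also $\sqrt m\ge\sqrt n-c\log n$. Hence \eqref{eq:R2} implies \eqref{eq:R}.

\emph{Step 2: a typical event.} Let $Q_{P,k}=(PW_k+Q_k^*)/2$ and
\begin{equation*}
F_k=\sum_{i=h+1}^{n_0}\log\frac{Q_{P,k}(Y_{k,i})}{Q^*_k(Y_{k,i})}.
\end{equation*}
By the concavity of the logarithm, the conditional mean of $F_k$ is at least $mD(PW_k\|Q_k^*)/2$. By Pinsker's inequality, its terms are at most $c\sqrt{\Delta_k}$ in absolute value. By Hoeffding's inequality, with probability at least $1-1/n$, $F_k$ falls short of its conditional mean by no more than $c\sqrt{m\Delta_k\log n}\le m\Delta_k/4+c\log n$. In that case, for $t\ge n_0$,
\begin{equation*}
\sum_{i\le t}\jmath_k(X_i;Y_{k,i})-F_k\le Ct-N_k(t)-m\Delta_k/4+c\log n .
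\end{equation*}
The left-hand side is the log-likelihood ratio against the product distribution that uses $Q_{P,k}$ at times $h+1,\dots,n_0$ and $Q_k^*$ at all other times. Apply Lemma~\ref{lem:VH} with $\gamma=L-(|\cX|+2)\log n$ to all types $P$ and all $t\in[n_0,n_2]$. We obtain an event $\cG$ with $\Pr[\cG^c]\le c/n$ on which, for all $k$ and all $t\in[n_0,n_2]$,
\begin{equation}\label{eq:G2}
k\in\cD\text{ and }T\le t\quad\Longrightarrow\quad Ct\ge L+N_k(t)+g_k-c\log n .
\end{equation}
We may further require on $\cG$ that, for all $k$ and all $t\le n_2$,
\begin{equation}\label{eq:G3}
|N_k(t)|\le c\sqrt{n\log n}\qquad\text{and}\qquad N_k(t)\le Ct+\log n .
\end{equation}
The first bound comes from Hoeffding's inequality. The second holds because the nonnegative supermartingale $\exp(-\sum_{i\le t}\jmath_k(X_i;Y_{k,i}))$ ever exceeds $n$ with probability at most $1/n$. Since $Cn_0\le L-Ch$, taking $t=n_0$ in \eqref{eq:G2} shows that, on $\cG$, $\cD\ne\emptyset$ implies $T>n_0$.

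\emph{Step 3: averaging.} Let $k^*$ be the least index that maximizes $R_k$. Put $T''=\min\{\max\{T,n_0\},n_2\}$ and
\begin{equation*}
\Gamma=N_{k^*}(\min\{T,h\})+\ind{T>h}\big(R_{k^*}-\Xi\sqrt n\big)+\big(N_{k^*}(T'')-N_{k^*}(n_0)\big).
\end{equation*}
Given $(U,J)$, the vector $R$ is independent of the outputs up to time $h$ and is known at time $n_0$. The first and third terms therefore have mean zero by optional stopping. By \eqref{eq:R}, the second has mean at least $-c\log n$. Hence $\E[\Gamma]\ge-c\log n$. We claim that on $\cG$,
\begin{equation}\label{eq:point}
CT\ge\frac{|\cD|}{K}\big(L+\Xi\sqrt n\big)+\Gamma-c\log n .
\end{equation}
There are three cases.
\begin{itemize}
\item If $T\le h$, then $\cD=\emptyset$ and $\Gamma=N_{k^*}(T)\le CT+\log n$.
\item If $\cD=\cK$ and $T\le n_2$, then $T>n_0$ and $\Gamma=N_{k^*}(T)+g_{k^*}-\Xi\sqrt n$. So \eqref{eq:point} follows from \eqref{eq:G2} at $t=T$.
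\item Otherwise, either $\cD=\emptyset$ and $T>h$, or $0<|\cD|<K$ and $T>n_0$, or $T>n_2$. In each case $CT-|\cD|L/K\ge Ch$. This exceeds $\Xi\sqrt n+\Gamma$, which is at most $c\sqrt{n\log n}$ by \eqref{eq:G3}.
\end{itemize}
Outside $\cG$, the right-hand side of \eqref{eq:point} is at most $cn$. Taking expectations and using $\E|\cD|\ge(1-\epsilon)K$, we conclude that $C\,\E[T]\ge(1-\epsilon)(L+\Xi\sqrt n)-c\log n$.

\section{A Channel for Which \eqref{eq:main} Is Not Tight}\label{app:ex}
Fix a binary symmetric channel with capacity $C_0>0$ and dispersion $V_0>0$, and put $u=\sqrt{V_0/C_0^3}$. An input consists of a bit and a label in $\{1,2\}$. Decoder $k\in\{1,2\}$ receives the bit through the binary symmetric channel if the label is $k$, and receives a fair coin flip otherwise. Decoder 3 always receives the bit through the binary symmetric channel. The outputs are independent.

For $k\in\{1,2\}$, we have $I_k(P)\le C_0\,P(\text{label}=k)$, with equality only if $PW_k$ is uniform. Hence $C=C_0/2$, and $\Pi$ contains only the uniform distribution. Using a fixed label shows that $\Lambda=\{(\frac12,\frac12,0)\}$. The vector $Z_P$ has two independent coordinates of variance $V_0/2$. By \eqref{eq:S1} and the log-concavity of $\Phi$, the schedule $s\one$ is optimal, so $\Xi=\sqrt{V_0/(2\pi)}$. The same value is obtained for decoders 1 and 2 alone. They form a divisible channel whose square-root penalty, by Corollary~\ref{cor:two}, vanishes exactly when $\epsilon\ge1/2$.

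Now consider all three decoders, with $\epsilon=1/2$. The quantity $C_\cS^{-3/2}\Xi_\cS$ equals $2u/\sqrt\pi$ for $\cS=\cK$. By Proposition~\ref{prop:Xi}, it equals $u/\sqrt\pi$ for $\cS=\{1,3\}$ and $\cS=\{2,3\}$. Every $p\in\Opt$ has $p_{\{3\}}=0$ by \eqref{eq:LP}, and so gives these three sets a total mass of at least $1/2$. The coefficient $\kappa$ in \eqref{eq:goal} is therefore at least $u/(2\sqrt\pi)$.

The following scheme has a smaller coefficient. Choose a label $k$ uniformly, keep it fixed, and use i.i.d.\ uniform bits. Decoder $3-k$ stops at time zero, and decoders $k$ and $3$ use threshold decoding. With probability $1-\lambda$, decoder 3 also gives up at time $\lfloor L/C_0+su\sqrt L\rfloor$. Let $G$ and $G'$ be independent standard Gaussians. By the central limit and Chebyshev estimates of Section~\ref{sec:ach}, decoder 3 succeeds with probability at least $\lambda+(1-\lambda)\Phi(s)-o(1)$, and
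\begin{equation*}
\E[T]\le\frac{L}{C_0}+u\sqrt L\Big(\frac{\lambda}{\sqrt\pi}+(1-\lambda)\psi(s)+o(1)\Big),
\end{equation*}
where
\begin{equation*}
\psi(s)=\E\big[\max\{G,\min\{G',s\}\}\big]=\int_{-\infty}^s\Phi(v)(1-\Phi(v))\,dv .
\end{equation*}
Since $\psi(s)/\Phi(s)\to0$ as $s\to-\infty$, we can fix $s<0$ with $\psi(s)<\Phi(s)/\sqrt\pi$. Choose $\lambda$ so that $\lambda+(1-\lambda)\Phi(s)$ exceeds $1/2$ by a sufficiently small amount. The coefficient of $\sqrt L$ is then strictly less than $u/(2\sqrt\pi)$. Decoders 1 and 2 err with probability at most $1/2+O(1/L)$. As in Section~\ref{sec:ach}, the excess is removed at a cost of $O(1)$ in length, and the common randomness is reduced to $K+1$ values. Since $L/C_0=(1-\epsilon)L/C$, these codes violate \eqref{eq:goal}, and \eqref{eq:main} is not an equality for this channel.
\end{document}
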